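\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Spanning spheres and tight components]{A counterexample to the codegree conjecture for spanning spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Georgakopoulos, Haslegrave, Montgomery and Narayanan says that a $k$-uniform hypergraph on $n$ vertices with minimum codegree greater than $n/k$ contains a triangulated $(k-1)$-sphere through all its vertices. A weaker conjecture, of Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia, says that such a hypergraph has a spanning tight component. The latter is known for $k\le 4$. We disprove both conjectures, for $k=76$ and for every $k\ge 676$. They fail by a constant factor: as $k\to\infty$, there are $k$-uniform hypergraphs with minimum codegree $(\frac{26}{25}-o(1))\frac nk$ in which every tight component misses a linear number of vertices. The construction is explicit.
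\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminology}
A {\em $k$-graph} $H$ is a family of $k$-subsets, called {\em edges}, of a finite vertex set $V$. The {\em codegree} of a set $S\in\binom{V}{k-1}$ is the number of edges containing it, and $\delta(H)$ is the smallest codegree. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{u\}$ to $S-u$.

Two edges are {\em adjacent} if they have $k-1$ common vertices. The connected components of this relation are the {\em tight components} of $H$. A set of edges is {\em spanning} if its union is $V$. A {\em sphere} in $H$ is a set of edges generating a simplicial complex homeomorphic to the $(k-1)$-dimensional sphere.

\subsection{The sphere conjecture}
By Dirac's theorem, a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle, that is, a spanning sphere. Answering a question of Gowers, Georgakopoulos, Haslegrave, Montgomery and Narayanan \cite{GHMN} proved that in $3$-graphs minimum codegree $n/3+o(n)$ forces a spanning copy of any given surface. They proposed the following extension to all uniformities.

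\begin{conjecture}\cite{GHMN}\label{sphere}
A $k$-graph $H$ on $n$ vertices with $\delta(H)>n/k$ contains a spanning sphere.
\end{conjecture}

Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia \cite{ILMPS} proved that $\delta(H)\ge n/2+o(n)$ suffices. Any two top-dimensional simplices of a triangulated connected manifold are joined by a sequence of adjacent ones, so a sphere lies in a single tight component. They therefore singled out a purely combinatorial part of Conjecture \ref{sphere}.

\begin{conjecture}\cite{ILMPS}\label{tight}
A $k$-graph $H$ on $n$ vertices with $\delta(H)>n/k$ has a spanning tight component.
\end{conjecture}

Whether the inequality is strict will not matter here. Conjecture \ref{tight} is true for $k=3$ \cite{GHM}, and was recently proved for $k=4$ by Di Braccio, Hearn, Lada, Neve and Zhang \cite{DHLNZ}. As far as we know, no case with $k\ge5$ has been decided, and no construction beating $n/k$ by a linear term has been given.

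\subsection{More notation}
In their work on Tuza's conjecture, Aharoni and Zerbib \cite{AZ} study a $k$-graph $H$ through the hypergraph $H^{(k-1)}$, with vertex set $\binom{V}{k-1}$ and edges $\binom{e}{k-1}$, $e\in H$. They are interested in its matchings and covers. The two notions above also become ordinary ones in $H^{(k-1)}$: codegrees are degrees, and tight components are connected components.

This suggests how to certify that no tight component is spanning. Assign to each edge $e$ a non-empty set of vertices disjoint from $e$, called its {\em label}, so that all edges through a given vertex of $H^{(k-1)}$ get the same label. Then each tight component has one label, and misses it.

Let $c(k)$ be the supremum of the numbers $c$ for which there are arbitrarily large $k$-graphs with $\delta(H)\ge c|V|$ and no spanning tight component. The number $1/k$ in the conjectures comes from the following known example (see \cite{GHMN,ILMPS}).

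\begin{example}\label{sum}
Divide $V$ into $k$ nearly equal classes, indexed by $\Z_k$, and fix $r\ne\sum_{i\in\Z_k}i$. Take as edges the $k$-sets whose indices add up to $r$. Then $\delta(H)\ge\lfloor n/k\rfloor-k+1$. Adjacent edges have equally many vertices in each class, and no edge meets all the classes. Label an edge by the first class it misses. This shows that $c(k)\ge1/k$.
\end{example}

With fewer than $k$ classes, every value of the sum is taken by a $k$-set meeting all the classes, so the example cannot be improved directly. In the other direction we have:

\begin{proposition}
$c(k)\le c(k-1)$ for every $k\ge3$.
\end{proposition}
\begin{proof}
The link of a vertex $v$ in $H$ is a $(k-1)$-graph on $V-v$ with minimum codegree at least $\delta(H)$. If it has a spanning tight component, then adding $v$ to its edges shows that $H$ has one too.
\end{proof}

So, by \cite{DHLNZ}, $1/k\le c(k)\le1/4$ for all $k\ge4$. Conjecture \ref{tight} would give $c(k)=1/k$.

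\subsection{The counterexample}

\begin{theorem}\label{main}
Let $k,T,s,m$ be positive integers with $2\le k\le 26T-2$ and $s\ge\max(k,m)$. For every $n\ge T(25s+2m)$ there is a $k$-graph $H$ on $n$ vertices with $\delta(H)\ge s-k+1$, in which every tight component misses at least $m$ vertices. In particular,
$$c(k)\ge\frac{1}{25\lceil (k+2)/26\rceil}\ge\frac{26}{25(k+27)}.$$
\end{theorem}

\begin{corollary}\label{false}
Let $k=76$ or $k\ge676$. There is $\gamma>0$ such that for every large $n$ some $k$-graph $H$ on $n$ vertices has $\delta(H)\ge(\frac1k+\gamma)n$, while none of its tight components covers more than $(1-\gamma)n$ vertices. Hence Conjectures \ref{sphere} and \ref{tight} are both false.
\end{corollary}
\begin{proof}
Let $T=\lceil(k+2)/26\rceil$. Then $25T<k$: for $k=76$ we have $T=3$, and for $k\ge676$ we have $25T\le25(k+27)/26<k$. Choose $0<\gamma<\frac12(\frac1{25T}-\frac1k)$, and apply Theorem \ref{main} with $m=\lceil\gamma n\rceil$ and $s=\lfloor(n/T-2m)/25\rfloor$.
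\end{proof}

These hypergraphs contain no spanning triangulation of any connected $(k-1)$-manifold, and not even an almost spanning one. We do not determine $c(k)$, and our construction says nothing new for $5\le k\le75$.

\begin{problem}
Is $k\,c(k)$ bounded? Does $c(k)$ tend to $0$? What is the least $k$ for which $c(k)>1/k$?
\end{problem}

\subsection{The method, and the plan of the paper}
We label the vertices of $H^{(k-1)}$, the hypergraph studied in \cite{AZ}. Our construction resembles the {\em join} of two copies of a hypergraph, in which an edge is the union of an edge from each copy. In \cite{AZ} the join is applied to projective planes. Here we combine two copies of Example \ref{sum}, and the copies are made to depend on each other. Letting the sum in one part of the vertex set depend on another part is familiar from product constructions of perfect codes \cite{phelps}. The proof uses none of the cited results.

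In Section \ref{reduction} we reduce Theorem \ref{main} to a statement about two blocks of vertices. Each block has $25$ classes and contains exactly $25$ vertices of the edge. The difficulty is then with the edges that are transversals in both blocks, since they miss no class. We keep certain special vertices out of their component, by giving a wrong sum to a transversal containing such a vertex.

This has two side effects. First, a transversal with a wrong sum ties together sets that miss different classes, so its own block can no longer supply a label. In Section \ref{regular} we choose the wrong sums so that this never happens in both blocks at once. Second, some $(k-1)$-sets are left in no edge. In Section \ref{patches} we add edges through them without spoiling the labels.

\section{Reduction to two blocks}\label{reduction}

Let $\Gamma=\Z_5\times\Z_5$, and write its elements as $g=(h(g),z(g))$. Fix a linear order on $\Gamma$, to which the word ``first'' will refer.

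A {\em block} is a set $W$ partitioned into $25$ {\em classes} $W_g$, $g\in\Gamma$, together with two disjoint non-empty subsets $W^{+1},W^{-1}$ of $W_0$, called its {\em special sets}. Vertices outside the special sets are {\em ordinary}. For a set $X$ of vertices, taken from one or more blocks, let $\sigma(X)\in\Gamma$ be the sum of the indices of the classes of its elements. We write $\sigma(X)=(h(X),z(X))$. The {\em type} of $X$ lists how many of its vertices lie in each class.

Let $A$ and $B$ be disjoint blocks with at least $25$ ordinary vertices in every class. A {\em triple} is an element $(X,Y,\rho)$ of $\binom A{25}\times\binom B{25}\times\Gamma$. Its {\em faces} are the {\em pair} $(X,Y)$, the {\em $A$-faces} $(X-u,Y,\rho)$ for $u\in X$, and the {\em $B$-faces} $(X,Y-u,\rho)$ for $u\in Y$. Triples will play the role of edges, and faces the role of vertices of $H^{(k-1)}$.

\begin{theorem}\label{gadget}
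There is a set $\E$ of triples, each having a label, such that:
\begin{enumerate}
\item The label of $(X,Y,\rho)\in\E$ is a class or a special set of $A$ or of $B$, and it is disjoint from $X\cup Y$.
\item Members of $\E$ with a common face have the same label.
\item Every pair $(X,Y)$ is a face of a member of $\E$.
\item For every $A$-face $(F,Y,\rho)$ there is a class $A_g$ such that $(F+v,Y,\rho)\in\E$ for all ordinary $v\in A_g\setminus F$. The same holds for $B$-faces.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{gadget}]
Divide the $n$ vertices into blocks $W(0),\dots,W(T-1)$, with $m$ vertices in each special set and at least $s$ ordinary vertices in each class. The {\em profile} of a $k$-set $e$ is the sequence of numbers $e_i=|e\cap W(i)|$. Every edge of $H$ will satisfy
\begin{equation}\label{outer}
\sum_i i\,e_i\equiv0\pmod T.
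\end{equation}
For a $k$-set $e$ satisfying \eqref{outer} we distinguish two cases, according to its profile.

{\em Case 1: $e_i\le24$ for some $i$.} Put $e$ in $H$ if $\sigma(e)=0$. Its label is the first class that it misses in the first block with $e_i\le24$.

{\em Case 2: $e_i\ge25$ for all $i$.} Since $k\le26T-2$, at least two blocks have $e_i=25$. Let $A$ and $B$ be the first two. Here $s\ge k\ge50$, so Theorem \ref{gadget} applies to them, and we fix one set $\E$ for each choice of $A$ and $B$. Put $e$ in $H$ if
$$\big(e\cap A,\ e\cap B,\ \sigma(e\setminus(A\cup B))\big)\in\E,$$
and give it the label of this triple.

Let $S$ be a $(k-1)$-set. There is exactly one block $W(i)$ whose vertices $v\notin S$ make $S+v$ satisfy \eqref{outer}. So all edges containing $S$ have the same profile. We show that they have the same label, and that they include $S+v$ for all ordinary $v\notin S$ in some class.

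In Case 1 the condition $\sigma(S+v)=0$ singles out one class of $W(i)$. The resulting edges have the same type, and hence the same label.

In Case 2, if $W(i)$ is $A$ or $B$, then the triples of the sets $S+v$ have a common $A$-face or $B$-face, and we use (2) and (4). Otherwise they have the common face $(S\cap A,S\cap B)$, and the labels agree by (2). By (3) there is $\rho$ with $(S\cap A,S\cap B,\rho)\in\E$, and one of the classes of $W(i)$ gives $\sigma((S+v)\setminus(A\cup B))=\rho$.

Thus $\delta(H)\ge s-k+1$. Every tight component is disjoint from its label, which has at least $m$ vertices. The bound on $c(k)$ follows on taking $m=1$, $T=\lceil(k+2)/26\rceil$ and $s\to\infty$.
\end{proof}

\section{Regular triples and their labels}\label{regular}

From now on $X$ denotes a $25$-subset of $A$, and $Y$ a $25$-subset of $B$.

\subsection{Regular triples}
A {\em layer} of a block $W$ is the union of the five classes $W_g$ with a given value of $z(g)$. A $25$-subset of $W$ is {\em balanced} if it has five vertices in each layer, and a {\em transversal} if it has one vertex in each class. A transversal is balanced and has $\sigma=0$. A balanced set has $z=0$. A transversal has {\em sign} $x\in\{+1,-1\}\subset\Z_5$ if its vertex in $W_0$ belongs to $W^x$. All other sets have no sign.

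For balanced $X,Y$ and for $a,b\in\Z_5$ define
$$\alpha(X,b)=\begin{cases}x-b&\text{if $X$ has sign $x$,}\\ h(X)&\text{otherwise,}\end{cases}\quad
\beta(Y,a)=\begin{cases}y+a&\text{if $Y$ has sign $y$,}\\ h(Y)&\text{otherwise.}\end{cases}$$
A pair $(X,Y)$ is {\em balanced} if both its members are. In this case its {\em position} is the solution $(a,b)$ of
$$a=\alpha(X,b),\qquad b=\beta(Y,a).$$
There is exactly one solution. This is clear if one of the sets has no sign, and if they have signs $x$ and $y$ the solution is $a=(x-y)/2$, $b=(x+y)/2$. The position of an unbalanced pair is defined to be $(h(X),h(Y))$.

\begin{definition}
Let $(X,Y)$ have position $(a,b)$. The triple $(X,Y,\rho)$ is {\em regular} if
$$\rho=\big(a+2b,\ z(X)+z(Y)\big).$$
The set $X$ is {\em displaced} in the pair if $a\ne h(X)$, and $Y$ is displaced if $b\ne h(Y)$.
\end{definition}

Every pair is a face of exactly one regular triple. A displaced set has a sign and belongs to a balanced pair. More precisely,
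\begin{equation}\label{displaced}
\begin{aligned}
X\text{ is displaced}\quad&\Longrightarrow\quad a\ne0\ \text{ and }\ a+b=\pm1,\\
Y\text{ is displaced}\quad&\Longrightarrow\quad b\ne0\ \text{ and }\ b-a=\pm1.
\end{aligned}
\end{equation}

Let $z(\rho)=0$. If $Y$ is balanced, then the system $b=\beta(Y,a)$, $a+2b=h(\rho)$ has exactly one solution $(a,b)$; when $Y$ has sign $y$ it reduces to $3a+2y=h(\rho)$. We call this solution the {\em position of $(Y,\rho)$}. Likewise, for balanced $X$ the {\em position of $(X,\rho)$} is the unique solution of $a=\alpha(X,b)$, $a+2b=h(\rho)$; when $X$ has sign $x$ this reduces to $x+b=h(\rho)$.

We shall see that the faces missed by the regular triples are the following.

\begin{definition}
Let $g\in\Gamma\setminus\{0\}$. An $A$-face $(F,Y,\rho)$ is {\em bare}, with {\em hole} $A_g$, if $Y$ is balanced, $z(\rho)=0$, the position of $(Y,\rho)$ is of the form $(0,b)$, and $F$ is obtained from a transversal of sign $x\ne b$ by deleting its vertex in $A_g$.

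A $B$-face $(X,F,\rho)$ is bare, with hole $B_g$, if $X$ is balanced, $z(\rho)=0$, the position of $(X,\rho)$ is of the form $(a,0)$, and $F$ is obtained from a transversal of sign $y\ne-a$ by deleting its vertex in $B_g$.
\end{definition}

\begin{claim}\label{faces}
Let $(F,Y,\rho)$ be an $A$-face.
\begin{enumerate}
\item The pairs $(F+v,Y)$ for which $(F+v,Y,\rho)$ is regular are all balanced or all unbalanced, and they have the same position. Those of the sets $F+v$ that are not displaced have the same type.
\item If the face is bare, then it is not a face of a regular triple.
\item If it is not bare, then there is a class $A_g$ such that $(F+v,Y,\rho)$ is regular for all ordinary $v\in A_g\setminus F$.
\end{enumerate}
The corresponding statements hold for $B$-faces.
\end{claim}
\begin{proof}
Regularity requires $z(F+v)=z(\rho)-z(Y)$, which determines the layer of $v$. Consider only vertices $v\notin F$ in this layer. Whether $(F+v,Y)$ is balanced does not depend on $v$. For a bare face the layer is that of the hole, and the pairs are balanced.

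If the pairs are unbalanced, then the triple is regular precisely when $h(F+v)+2h(Y)=h(\rho)$. This selects one class of the layer, and (1) and (3) follow.

Suppose that the pairs are balanced. Then $z(\rho)=0$. Let $(a,b)$ be the position of $(Y,\rho)$. The triple $(F+v,Y,\rho)$ is regular if and only if $\alpha(F+v,b)=a$, and then the position of its pair is $(a,b)$. Let $A_g$ be the class of the layer for which $h(F)+h(g)=a$. If the triple is regular and $F+v$ is not displaced, then $v\in A_g$. This proves (1).

If the face is bare, then $a=0$ and $A_g$ is the hole. For $v\in A_g$ we get $\alpha(F+v,b)=x-b\ne0$. For the other $v$ the set $F+v$ is not a transversal, so $\alpha(F+v,b)=h(F+v)\ne0$. This proves (2).

Finally, suppose that an ordinary $v\in A_g\setminus F$ gives a triple that is not regular. Then $\alpha(F+v,b)\ne a=h(F+v)$. Hence $F+v$ has a sign $x$, $a=0$, and $x\ne b$. The vertex of $F+v$ in $A_0$ is special, so $g\ne0$. Thus the face is bare, proving (3).

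For $B$-faces exchange the roles of the two blocks, using the position of $(X,\rho)$, the function $\beta$, and the fact that $2$ is invertible in $\Z_5$.
\end{proof}

\subsection{Pointers}
The labels of the regular triples must be prepared for the triples that will be added in Section \ref{patches}. For this we need two permutations $\pi_0,\pi_1$ of $\Gamma\setminus\{0\}$. Let $d_0=(0,1)$ and $d_1=(1,1)$, and set
$$\pi_i(g)=g+d_i\quad(g\ne0,-d_i),\qquad \pi_i(-d_i)=d_i.$$
Since $\pi_i(g)-g\in\{d_i,2d_i\}$, for every $g\neq0$ we have
\begin{equation}\label{pi}
z(\pi_i(g))-z(g)\in\{1,2\}\qquad\text{and}\qquad\pi_0(g)\ne\pi_1(g).
\end{equation}
We shall often use the fact that $\{1,2\}$ and $-\{1,2\}$ are disjoint in $\Z_5$.

A $25$-subset of a block $W$ that misses exactly two classes consists of one vertex from each of the other classes, and two more vertices. The indices of the classes of these two vertices, which may be equal, form its {\em surplus}.

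\begin{definition}
Let $\pi\in\{\pi_0,\pi_1\}$ and $g\ne0$. A $25$-subset of $W$ {\em points to $W_g$ under $\pi$} if it misses exactly two classes, $W_g$ and $W_q$, and its surplus consists of $\pi(g)$ and an element $q^*$ with $z(q)-z(q^*)\in\{1,2\}$. Such a set is called a {\em $\pi$-pointer}.
\end{definition}

This property depends only on the type of the set.

\begin{claim}\label{pointers}
\hfill
\begin{enumerate}
\item Under a given $\pi$, a set points to at most one class.
\item A balanced set is not both a $\pi_0$-pointer and a $\pi_1$-pointer.
\end{enumerate}
\end{claim}
\begin{proof}
Let the set point to $W_g$ under $\pi$, with $q$ and $q^*$ as in the definition.

(1) If it also points to $W_q$, then $\pi(q)$ is in the surplus. As $\pi(q)\ne\pi(g)$, we get $q^*=\pi(q)$. By \eqref{pi}, $z(q^*)-z(q)\in\{1,2\}$, a contradiction.

(2) If the set is balanced, then the multisets $\{z(g),z(q)\}$ and $\{z(\pi(g)),z(q^*)\}$ are equal. By \eqref{pi} this forces $z(\pi(g))=z(q)$ and $z(q^*)=z(g)$. Thus $z(q)-z(g)\in\{1,2\}$, which tells which of the two missing classes is $W_g$ without reference to $\pi$. Moreover, $\pi(g)$ is the only element of the surplus with second coordinate $z(q)$. So if the set were a pointer for both permutations, we would have $\pi_0(g)=\pi_1(g)$, contrary to \eqref{pi}.
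\end{proof}

The permutation used in each block depends on the set in the other block:
$$\pi_A(Y)=\begin{cases}\pi_1&\text{if $Y$ is a $\pi_0$-pointer,}\\ \pi_0&\text{otherwise,}\end{cases}$$
$$\pi_B(X)=\begin{cases}\pi_0&\text{if $X$ is a $\pi_0$-pointer,}\\ \pi_1&\text{otherwise.}\end{cases}$$

\begin{claim}\label{exclusive}
If $(X,Y)$ is balanced, then it is impossible that both $X$ is a $\pi_A(Y)$-pointer and $Y$ is a $\pi_B(X)$-pointer.
\end{claim}
\begin{proof}
Assume that both hold. If $X$ is a $\pi_0$-pointer, then $\pi_B(X)=\pi_0$, so $Y$ is a $\pi_0$-pointer. Then $\pi_A(Y)=\pi_1$, so $X$ is also a $\pi_1$-pointer. If $X$ is not a $\pi_0$-pointer, then $\pi_A(Y)$ must be $\pi_1$, so $Y$ is a $\pi_0$-pointer. But now $\pi_B(X)=\pi_1$, so $Y$ is also a $\pi_1$-pointer. Both conclusions contradict Claim \ref{pointers}(2).
\end{proof}

\subsection{The labels}
Let $(X,Y,\rho)$ be a regular triple, and let $(a,b)$ be the position of $(X,Y)$. We first choose one of the two blocks as its {\em owner}.
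\begin{itemize}
\item[(O1)] If the pair is unbalanced, the owner is $A$ when $Y$ is balanced or $z(X)\in\{1,2\}$. Otherwise it is $B$.
\item[(O2)] If the pair is balanced, the owner is $A$ when $X$ is a $\pi_A(Y)$-pointer, and $B$ when $Y$ is a $\pi_B(X)$-pointer. By Claim \ref{exclusive} this is unambiguous.
\item[(O3)] If the pair is balanced and (O2) does not apply, the owner is $B$ when $a\ne0$ and $a+b=\pm1$. Otherwise it is $A$.
\end{itemize}
If the owner is $A$, the label of the triple is:
\begin{itemize}
\item the class to which $X$ points under $\pi_A(Y)$, if there is one;
\item otherwise, the first class missed by $X$, if $X$ is not a transversal;
\item otherwise, $A^{+1}$ if $b\ne1$, and $A^{-1}$ if $b=1$.
\end{itemize}
If the owner is $B$ we use the same rule, with $B$, $Y$, $\pi_B(X)$ and $-a$ in place of $A$, $X$, $\pi_A(Y)$ and $b$. Observe that the label is a function of the two types and the position.

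\begin{claim}\label{owner}
In a regular triple, the set lying in the owner is not displaced, and the label is disjoint from $X\cup Y$.
\end{claim}
\begin{proof}
Under (O1) the set in the owner is unbalanced, and under (O2) it is a pointer. In both cases it is not a transversal, so it is not displaced, and the label is a class that it misses.

Suppose that (O3) applies. If the owner is $A$, then $X$ is not displaced, by \eqref{displaced}. If the owner is $B$, then $a\ne0$ and $a+b=\pm1$. Were $Y$ displaced, we would also have $b\ne0$ and $b-a=\pm1$. Then $a+b=\pm(b-a)$, which means that $a=0$ or $b=0$, a contradiction.

It remains to consider the case that the set in the owner is a transversal. Say that it is $X$. Since it is not displaced, $a=0$. So if $X$ has a sign $x$, then $x=b$, and the label is the special set of the opposite sign. If $X$ has no sign, it misses both special sets. Similarly, if the set in the owner is a transversal $Y$ of sign $y$, then $b=0$ and $y=-a$, and the label is $B^{-y}$.
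\end{proof}

\begin{claim}\label{agree}
Regular triples with a common face have the same label.
\end{claim}
\begin{proof}
A pair is a face of only one regular triple. Consider the regular triples $(F+v,Y,\rho)$ with a given $A$-face. By Claim \ref{faces}(1) their pairs have the same position. If none of the sets $F+v$ is displaced, then these sets also have the same type, and the labels agree.

Suppose that one of them is displaced. Then the pairs are balanced, and $F$ is contained in a transversal. Hence each $F+v$ misses at most one class, and is not a pointer. In particular $\pi_B(F+v)=\pi_1$ for all $v$. So (O2) and (O3) give the same owner to all these triples, and by Claim \ref{owner}, applied to the displaced set, the owner is $B$. The label is then determined by $Y$, $\pi_1$ and the position, and does not depend on $v$.

For a $B$-face the argument is the same. When some $F+v$ is displaced we have $\pi_A(F+v)=\pi_0$ for all $v$, and the common owner is $A$.
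\end{proof}

We can now label the faces. The label of a bare face is its hole. Any other face belongs to a regular triple, by Claim \ref{faces}(3) and since each class has at least $25$ ordinary vertices. It receives the label of this triple, which is well defined by Claim \ref{agree}. By Claim \ref{faces}(2), all faces of a regular triple have the same label as the triple.

\section{Covering the bare faces}\label{patches}

Let $(F,Y,\rho)$ be a bare $A$-face with hole $A_g$, and let $\pi=\pi_A(Y)$. For each $v\in A_{\pi(g)}\setminus F$ we call $(F+v,Y,\rho)$ an {\em $A$-patch}, and give it the label $A_g$. In the same way, a bare $B$-face $(X,F,\rho)$ with hole $B_g$ yields the {\em $B$-patches} $(X,F+v,\rho)$, $v\in B_{\pi(g)}\setminus F$, where $\pi=\pi_B(X)$. Their label is $B_g$.

In both cases the set $P=F+v$ misses exactly one class, namely the label. Also, $\sigma(P)=\pi(g)-g$, so by \eqref{pi}
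\begin{equation}\label{zP}
z(P)\in\{1,2\}.
\end{equation}
In particular $P$ is unbalanced. The other set of the patch is balanced and $z(\rho)=0$. Hence a patch is not regular, and no triple is both an $A$-patch and a $B$-patch. So each patch has received exactly one label.

\begin{claim}\label{patchA}
All faces of an $A$-patch have the same label as the patch.
\end{claim}
\begin{proof}
Let the patch be $(P,Y,\rho)$, with $g$ and $\pi$ as above.

Consider first the pair $(P,Y)$ and the $B$-faces $(P,Y-u,\rho)$. They are not bare, because $P$ is unbalanced. Each of them therefore takes its label from a regular triple whose first entry is $P$. By \eqref{zP} and (O1) the owner of this triple is $A$. Its label is $A_g$, the only class missed by $P$.

Now consider an $A$-face $(P-u,Y,\rho)$, and let $u\in A_q$. Suppose that $q=\pi(g)$. Since $\pi(g)\ne0$, the set $P-u$ still contains the special vertex of $P$. It is obtained from a transversal of the same sign as before by deleting its vertex in $A_g$. So the face is bare with hole $A_g$, as required.

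Suppose then that $q\ne\pi(g)$. Now $P-u$ misses the two classes $A_g$ and $A_q$, so the face is not bare. Let $(X,Y,\rho)$ be a regular triple containing it, where $X=P-u+w$ and $w\in A_{q^*}$. Since $z(\rho)=z(Y)=0$, we have $z(X)=0$. By \eqref{zP},
$$z(q)-z(q^*)=z(P)\in\{1,2\},$$
and in particular $q^*\ne q$.

We claim that also $q^*\ne g$. Otherwise $X$ is obtained from a transversal by replacing its vertex in $A_q$ with a vertex of $A_{\pi(g)}$, so $\sigma(X)=\pi(g)-q$. As $z(X)=0$, these two classes lie in the same layer, and $X$ is balanced. The position of $(X,Y)$ is then that of $(Y,\rho)$, whose first coordinate is $0$ by the definition of a bare face. Since $X$ has no sign, this gives $h(X)=0$. Hence $\pi(g)=q$, a contradiction.

Thus $X$ misses exactly $A_g$ and $A_q$, and its surplus is $\pi(g),q^*$. In other words, $X$ points to $A_g$ under $\pi=\pi_A(Y)$. Recall that $Y$ is balanced. So the owner of $(X,Y,\rho)$ is $A$, by (O1) if $X$ is unbalanced and by (O2) if it is balanced, and the label is $A_g$.
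\end{proof}

Rule (O1) is not symmetric in the two blocks, so we check the other kind of patch separately.

\begin{claim}\label{patchB}
All faces of a $B$-patch have the same label as the patch.
\end{claim}
\begin{proof}
Let the patch be $(X,P,\rho)$, with label $B_g$, and let $\pi=\pi_B(X)$. As $P$ is unbalanced, the pair $(X,P)$ and the $A$-faces take their labels from regular triples of the form $(X',P,\rho')$. For the pair we have $X'=X$, so $z(X')=0$. For an $A$-face we have $\rho'=\rho$, so $z(X')=-z(P)\in\{3,4\}$. In both cases (O1) makes $B$ the owner, and the label is $B_g$.

Consider a $B$-face $(X,P-u,\rho)$. If $u\in B_{\pi(g)}$, it is bare with hole $B_g$. Otherwise it is not bare, and lies in a regular triple $(X,Y,\rho)$. The argument of Claim \ref{patchA} shows that $Y$ points to $B_g$ under $\pi$; this time we use that the second coordinate of the position of $(X,\rho)$ is $0$. Recall that $X$ is balanced, so $z(X)=0$. The owner is $B$, by (O1) if $Y$ is unbalanced and by (O2) if it is balanced. So the label is $B_g$.
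\end{proof}

\begin{proof}[Proof of Theorem \ref{gadget}]
Let $\E$ consist of all regular triples and all patches. Property (1) holds for regular triples by Claim \ref{owner}, and for patches because $P$ misses its label. By the end of Section \ref{regular} and Claims \ref{patchA} and \ref{patchB}, every member of $\E$ has the same label as each of its faces, which gives (2). Property (3) holds since every pair is a face of a regular triple. Property (4) is Claim \ref{faces}(3) for faces that are not bare, and the patches supply it for the bare ones.
\end{proof}

\end{document}
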